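\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem*{rem}{Remark}

\newcommand\rarrow[1][r]{\overset{#1}{\longrightarrow}}
\newcommand\B{\mathrm{B}}

\title{Blowup Ramsey numbers depend on the host graph\\ except for forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
The blowup Ramsey number $\B(G\rarrow H;t)$ is the least $n$ for which every $r$-edge-coloring of the blowup $G[n]$ has a monochromatic canonical copy of $H[t]$. Souza conjectured that it is at most $c^t$ with $c$ independent of the host graph $G$. Fox, Luo, and Wigderson predicted instead that for some $H$ it is unbounded as $G$ varies, even when $t$ is fixed. Gir\~ao and Hancock confirmed this for a class of highly connected graphs and asked exactly which $H$ behave in this way.

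We answer their question for every $H$ and every $r\geq 2$. If $H$ contains a cycle, then $\B(G\rarrow H;2)$ is unbounded as $G$ varies. If $H$ is a forest, then Souza's conjecture is true, with a base that is polynomial in the number of colors once $t\geq r$.
\end{abstract}

\section{Introduction}
For graphs $G$ and $H$, write $G\rarrow H$ if there is no way to color the edges of $G$ with $r$ colors without creating a monochromatic copy of $H$. The \emph{blowup} $G[n]$ has a part $V_u$ of $n$ vertices for each $u\in V(G)$, and its edges are all the pairs between $V_u$ and $V_v$ with $uv\in E(G)$. If we take a copy of $H$ in $G$ and select $t$ vertices from each of its parts, we get a copy of $H[t]$ in $G[n]$. Such a copy is called \emph{canonical}, and we say that it \emph{lies over} the given copy of $H$.

\begin{Def}[Souza \cite{Souza}]
Suppose that $G\rarrow H$. The \emph{blowup Ramsey number} $\B(G\rarrow H;t)$ is the least $n$ for which every $r$-edge-coloring of $G[n]$ has a monochromatic canonical copy of $H[t]$.
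\end{Def}

The case $G=H=K_2$ gives the bipartite Ramsey numbers. Souza showed that in general these numbers grow exponentially in $t$. The base of his upper bound depends on $G$, and he conjectured that $\B(G\rarrow H;t)\leq c^t$ for some $c=c(H,r)$. Fox, Luo, and Wigderson came close to this by confining the influence of $G$ to a multiplicative factor.

\begin{thm}[Fox--Luo--Wigderson \cite{FLW}]\label{thm:flw}
If $r\geq2$ and $G\rarrow H$, then $\B(G\rarrow H;t)\leq a\cdot b^t$ for all $t$, where $a=a(G,H,r)$ and $b=b(H,r)$.
\end{thm}

The value of $b$ is tied to Nikiforov's theorem on blowups \cite{Nikiforov}; see \cite{FWZ,GHW} for recent progress on that theorem. The main problem posed in \cite{FLW} is whether the factor $a$ really has to depend on $G$. Its authors showed that it does not when $H$ is the path with two edges, and conjectured that it does for some $H$, in particular for the triangle. This conjecture was proved by Gir\~ao and Hancock. A graph on at least three vertices is \emph{$3$-chromatically connected} if it stays connected after deleting any set of vertices that induces a bipartite graph.

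\begin{thm}[Gir\~ao--Hancock \cite{GH}]\label{thm:gh}
Let $r\geq2$. If $H$ is $3$-chromatically connected, then $\B(G\rarrow H;2)$ is unbounded as $G$ ranges over the graphs with $G\rarrow H$. If $H$ is a forest, then $\B(G\rarrow H;t)$ is bounded by a function of $H$, $r$, and $t$.
\end{thm}

Gir\~ao and Hancock asked for a characterization of the graphs $H$ for which the dependence on $G$ is needed. The first half of Theorem \ref{thm:gh} covers no bipartite graph, no cycle other than the triangle, and no graph with a vertex cut of size at most two. Our main result is that a single cycle in $H$ suffices.

\begin{thm}\label{thm:cycle}
Let $H$ be a graph containing a cycle, and let $r,s\geq2$ be integers. Then there is a graph $G$ such that $G\rarrow H$, but some $r$-edge-coloring of $G[s]$ has no monochromatic canonical copy of $H[2]$.
\end{thm}

The proof of the second half of Theorem \ref{thm:gh} composes the bipartite Ramsey function with itself many times, so it does not yield an exponential bound. We show that Souza's conjecture holds for every forest.

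\begin{thm}\label{thm:forest}
For every forest $H$ there is a constant $C=C(H)$ such that
\[
\B(G\rarrow H;t)\leq r^{C(r+t)}
\]
for all $r\geq2$, all $t\geq1$, and all graphs $G$ with $G\rarrow H$.
\end{thm}

If $H$ has an edge, then using one random coloring of $K_{n,n}$ between every pair of adjacent parts gives a lower bound of $r^{\Omega(t)}$ for $t\geq2$. Theorem \ref{thm:forest} is therefore sharp up to the value of $C$ when $t\geq r$. Together, the two theorems give a complete dichotomy.

\begin{cor}\label{cor:dichotomy}
For every graph $H$ and every $r\geq2$, the following are equivalent, where $G$ ranges over the graphs with $G\rarrow H$.
\begin{enumerate}
\item[(i)] $H$ is a forest.
\item[(ii)] There is a constant $c$ such that $\B(G\rarrow H;t)\leq c^t$ for all $G$ and all $t$.
\item[(iii)] There is some $t\geq2$ for which $\sup_G\B(G\rarrow H;t)<\infty$.
\end{enumerate}
\end{cor}

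Our proof of Theorem \ref{thm:cycle} builds on an idea from \cite{GH}, which is to find $s$ colorings of the host that differ only at one vertex and to assign them to the $s$ copies of that vertex. In \cite{GH}, these colorings come from a theorem of Ne\v set\v ril and R\"odl, which supplies a host in which the copies of $H$ form a hypergraph of large girth on the edge set. For general $H$, there is no such host. For instance, let $H$ be a triangle with a pendant edge. If no two copies of $H$ in $G$ share two edges, then the triangles of $G$ are edge-disjoint, so $G$ is not Ramsey for $H$.

We therefore cut $H$ into pieces according to its $2$-density. We carry out the recoloring for these pieces, using only a local density condition on the host, and then use a sparse random hypergraph to glue many copies of the resulting graph into a Ramsey graph for $H$. The random hypergraph is dense enough to force monochromatic pieces to fit together, but too sparse to create new copies of any piece.

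Section \ref{sec:tools} collects the facts about sparse Ramsey graphs that we need, and Section \ref{sec:recolor} contains the recoloring argument. Theorems \ref{thm:cycle} and \ref{thm:forest} are proved in Sections \ref{sec:cycle} and \ref{sec:forest}, respectively, and the last section discusses how quickly $\B(G\rarrow H;t)$ can grow with the order of $G$. All colorings are edge-colorings, and subgraphs need not be induced. We write $v(J)$ and $e(J)$ for the numbers of vertices and edges of $J$. Unions and intersections of graphs are taken on both vertices and edges.

\section{Tools from sparse Ramsey theory}\label{sec:tools}
We start with the hypergraph container theorem of Balogh, Morris, and Samotij \cite{BMS} and Saxton and Thomason \cite{ST}. The form below is \cite[Theorem 2.2]{BMS}, applied to the family of sets spanning at least $\varepsilon e(\mathcal H)$ edges. These sets have size at least $\varepsilon N/c$ by the case $\ell=1$ of the hypothesis.

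\begin{lem}[Balogh--Morris--Samotij \cite{BMS}]\label{lem:containers}
For all $k\geq2$ and $c,\varepsilon>0$ there is a constant $C$ with the following property. Let $\mathcal H$ be a $k$-uniform hypergraph with $N$ vertices and at least one edge, and let $0<p<1$. Suppose that for $1\leq\ell\leq k$, every set of $\ell$ vertices lies in at most $cp^{\ell-1}e(\mathcal H)/N$ edges. Then there is a family $\mathcal A$ of at most $(N+1)^{CpN}$ vertex sets, each spanning fewer than $\varepsilon e(\mathcal H)$ edges, such that every independent set $I$ satisfies $|I\setminus A|\leq CpN$ for some $A\in\mathcal A$.
\end{lem}

A graph or hypergraph is \emph{ordered} if its vertex set is linearly ordered, and an \emph{ordered copy} is the image of an increasing embedding. We need a random Ramsey theorem for ordered hypergraphs that allows a few edges to be left uncolored. Its proof follows the argument of Nenadov and Steger \cite{NS}.

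\begin{lem}\label{lem:random}
Let $m\geq2$ and $R\geq1$ be integers, and let $0<\alpha<m$. Let $F$ be an ordered $m$-uniform hypergraph with at least two edges and no isolated vertices, such that
\begin{equation}\label{eq:density}
v(F')-m>\alpha(e(F')-1)\qquad\text{for all }F'\subseteq F\text{ with }e(F')\geq2.
\end{equation}
Let $\mathcal G$ be the random $m$-uniform hypergraph on $[n]$ with edge probability $q=n^{-\alpha}$. Then there is $\delta>0$ such that the following holds with probability $1-o(1)$. Whenever all but at most $\delta q\binom nm$ edges of $\mathcal G$ are colored with $R$ colors, there is a monochromatic ordered copy of $F$.
\end{lem}
\begin{proof}
Put $N=\binom nm$ and $f=v(F)$. Let $\mathcal H$ be the $e(F)$-uniform hypergraph whose vertices are the $m$-subsets of $[n]$ and whose edges are the edge sets of the $\binom nf$ ordered copies of $F$. Choose $\eta>0$ so that \eqref{eq:density} still holds with $\alpha+\eta$ in place of $\alpha$, and let $p=n^{-\alpha-\eta}$. Any $\ell\geq1$ edges of a copy of $F$ cover at least $m+(\alpha+\eta)(\ell-1)$ vertices, so they lie in at most $n^{f-m}p^{\ell-1}$ ordered copies. Since $e(\mathcal H)/N=\Theta(n^{f-m})$, Lemma \ref{lem:containers} applies with a constant $c$ that is independent of $n$.

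By Ramsey's theorem, there is an $M$ such that every $R$-coloring of the $m$-subsets of an $M$-set has a monochromatic $f$-set. Let $\mathcal A$ be the family given by Lemma \ref{lem:containers} with $\varepsilon=1/(2R\binom Mf)$, and set $\delta=1/(8\binom Mm)$. Fix $A_1,\dots,A_R\in\mathcal A$, and call an $m$-set \emph{uncovered} if it lies in none of them. Every $M$-subset of $[n]$ contains either an uncovered $m$-set or an ordered copy of $F$ inside some $A_i$. For a uniformly random $M$-subset, the second event has probability at most $R\varepsilon\binom Mf=1/2$. Hence at least $4\delta N$ of the $m$-sets are uncovered.

By Chernoff's inequality, $\mathcal G$ has at least $2\delta qN$ uncovered edges except with probability at most $e^{-\delta qN/2}$. There are at most $(N+1)^{RCpN}=e^{o(qN)}$ choices of $A_1,\dots,A_R$, and $qN\to\infty$. So with probability $1-o(1)$, this holds for all choices at once. In that case, consider a partial $R$-coloring of $\mathcal G$ with no monochromatic ordered copy of $F$. Each color class is independent in $\mathcal H$, so the number of uncolored edges is at least $2\delta qN-RCpN>\delta qN$ for large $n$.
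\end{proof}

From now until the end of Section \ref{sec:cycle}, we fix $r\geq2$ and a graph $H$ on $h$ vertices which contains a cycle and has no isolated vertices. Its \emph{$2$-density} is
\[
\theta=\max\left\{\frac{e(J)-1}{v(J)-2}:J\subseteq H,\ v(J)\geq3\right\}.
\]
Taking $J$ to be a cycle shows that $\theta>1$. For any graph $J$, let
\[
\sigma(J)=v(J)-2-\frac{e(J)-1}{\theta}.
\]
By counting vertices and edges, we see that any two graphs $J,J'$ satisfy
\begin{equation}\label{eq:modular}
\sigma(J\cup J')+\sigma(J\cap J')=\sigma(J)+\sigma(J').
\end{equation}

\begin{Def}
A graph is \emph{sparse} if $\sigma(J)\geq0$ for each of its subgraphs $J$ with at least one edge. A graph $K$ is \emph{tight} if it is sparse, has an edge, and satisfies $\sigma(K)=0$. A tight graph is \emph{nontrivial} if it is not $K_2$.
\end{Def}

Note that $H$ is sparse, and that a nontrivial tight graph has at least two edges.

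\begin{lem}\label{lem:tight}
\begin{enumerate}
\item[(a)] If $J$ and $J'$ are tight, have a common edge, and have a sparse union, then $J\cup J'$ and $J\cap J'$ are tight.
\item[(b)] Every nontrivial tight graph has minimum degree at least $2$.
\end{enumerate}
\end{lem}
\begin{proof}
In (a), both terms on the left of \eqref{eq:modular} are nonnegative and the right side is zero. In (b), deleting a vertex of degree $d\leq1$ would leave a subgraph that has an edge and satisfies $\sigma=-1+d/\theta<0$.
\end{proof}

The last ingredient is the existence of locally sparse Ramsey graphs. This is due to R\"odl and Ruci\'nski \cite{RR}, and it also follows quickly from Lemma \ref{lem:random}.

\begin{lem}[R\"odl--Ruci\'nski \cite{RR}]\label{lem:local}
For every $g$, there is a graph $G_0$ on more than $h$ vertices such that $G_0\rarrow H$ and every subgraph of $G_0$ on at most $g$ vertices is sparse.
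\end{lem}
\begin{proof}
Apply Lemma \ref{lem:random} with $m=2$, $R=r$, $F=H$ (ordered arbitrarily), and $\alpha=1/\theta-\varepsilon$ for a small $\varepsilon>0$. Condition \eqref{eq:density} holds because $H$ is sparse. Let $J$ be a graph on at most $g$ vertices with $e(J)\geq1$ and $\sigma(J)<0$. The expected number of copies of $J$ in $\mathcal G$ is at most
\[
n^{v(J)}q^{e(J)}=qn^2\cdot n^{\sigma(J)+\varepsilon(e(J)-1)}.
\]
There are finitely many such $J$, so for small enough $\varepsilon$ the sum of these expectations is $o(qn^2)$. By Markov's inequality, with probability $1-o(1)$ we can destroy all these copies by deleting at most $\delta q\binom n2$ edges. The remaining graph has the required properties.
\end{proof}

\section{Recoloring at a single vertex}\label{sec:recolor}
In this section we show that, in a blowup of a locally sparse graph, one missing edge can be restored without creating any new monochromatic blowup of a small tight graph. We first treat graphs that are sparse as a whole.

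\begin{lem}\label{lem:star}
Let $U$ be a sparse graph and let $v\in V(U)$. The edges of $U$ at $v$ can be $2$-colored so that every nontrivial tight subgraph of $U$ containing $v$ has edges of both colors at $v$.
\end{lem}
\begin{proof}
For a nontrivial tight subgraph $J\subseteq U$ containing $v$, call the set of edges of $J$ at $v$ its \emph{star}. Every star has at least two elements by Lemma \ref{lem:tight}(b). Let $\mathcal S$ be the family of inclusion-minimal stars, and for each $S\in\mathcal S$ fix a nontrivial tight graph $J_S\subseteq U$ with star $S$. It suffices to find a coloring in which no member of $\mathcal S$ is monochromatic.

We claim that for distinct $S,S'\in\mathcal S$, the graphs $J_S$ and $J_{S'}$ have at most one common edge, and that any such edge contains $v$. If they have a common edge, then $J_S\cap J_{S'}$ is tight by Lemma \ref{lem:tight}(a), and it contains the vertex $v$. If it were nontrivial, its star $S\cap S'$ would contradict the minimality of $S$ or $S'$. So it is a single edge with $v$ as an endpoint, proving the claim.

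Next, suppose that for some $\ell\geq3$ there are distinct $S_1,\dots,S_\ell\in\mathcal S$ and distinct edges $e_1,\dots,e_\ell$ with $e_i\in S_i\cap S_{i+1}$, where indices are taken modulo $\ell$. By repeated use of Lemma \ref{lem:tight}(a), the graph $J'=J_{S_2}\cup\dots\cup J_{S_\ell}$ is tight, and so is $J_{S_1}\cap J'$. The latter graph is nontrivial, since it contains $e_1$ and $e_\ell$. But all of its edges contain $v$ by the claim, so it has a vertex of degree $1$. This contradicts Lemma \ref{lem:tight}(b).

Thus the incidence graph between $\mathcal S$ and the edges at $v$ is a forest. We may therefore list the members of $\mathcal S$ so that each has at most one element in common with the union of its predecessors. As each has at least two elements, we can color them one at a time so that each receives both colors.
\end{proof}

Our hosts will only be locally sparse. The next lemma shows that the part of the host that we recolor is nevertheless sparse as a whole, although its size is not bounded.

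\begin{lem}\label{lem:ball}
Let $g\geq2$, and let $\Gamma$ be a graph in which every subgraph on at most $2g$ vertices is sparse. Let $e\in E(\Gamma)$, and let $U$ be the union of all tight subgraphs of $\Gamma$ that contain $e$ and have at most $g$ vertices. Then $U$ is sparse.
\end{lem}
\begin{proof}
Let $J_1,\dots,J_N$ be these subgraphs. They are closed under intersection by Lemma \ref{lem:tight}(a). We apply inclusion--exclusion to the vertices and to the edges of $U$. Since the signs sum to $1$, we obtain
\[
\sigma(U)=\sum_{\varnothing\neq I\subseteq[N]}(-1)^{|I|-1}\,\sigma\Big(\bigcap_{i\in I}J_i\Big)=0.
\]
Now let $W\subseteq U$ have an edge, which we may assume lies in $J_1$. Put $W_0=W$ and $W_i=W_{i-1}\cup J_i$. The graph $W_{i-1}\cap J_i$ always has an edge, as it contains $e$ when $i\geq2$. It is a subgraph of the sparse graph $J_i$, so \eqref{eq:modular} gives
\[
\sigma(W_i)=\sigma(W_{i-1})-\sigma(W_{i-1}\cap J_i)\leq\sigma(W_{i-1}).
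\]
Hence $\sigma(W)\geq\sigma(W_N)=\sigma(U)=0$.
\end{proof}

We can now prove our main technical lemma.

\begin{lem}\label{lem:recolor}
Let $s\geq2$, and let $\Gamma$ be a graph in which every subgraph on at most $2sh$ vertices is sparse. Let $e\in E(\Gamma)$, and let $c_0$ be an $r$-coloring of $\Gamma-e$. Then $\Gamma[s]$ has an $r$-coloring with the following property. If $K\subseteq\Gamma$ is a nontrivial tight graph on at most $h$ vertices, and a canonical copy of $K[2]$ of color $a$ lies over $K$, then $e\notin E(K)$ and $c_0$ gives color $a$ to every edge of $K$.
\end{lem}
\begin{proof}
Let $v$ be an endpoint of $e$. For $i\in[s]$, let $U_i$ be the union of all tight subgraphs of $\Gamma$ that contain $e$ and have at most $ih$ vertices. Then $e\in E(U_1)$ and $U_1\subseteq\dots\subseteq U_s$. By Lemma \ref{lem:ball}, the graph $U_s$ is sparse. Let $c^*$ be the coloring of its edges at $v$ given by Lemma \ref{lem:star}, using two of the $r$ colors.

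For $i\in[s]$, let $c_i$ be the coloring of $\Gamma$ that agrees with $c^*$ on the edges of $U_i$ at $v$, and with $c_0$ on all other edges. Write $V_v=\{v_1,\dots,v_s\}$. In $\Gamma[s]$, give color $c_i(vw)$ to all edges between $v_i$ and $V_w$. For each edge $uw$ of $\Gamma$ that avoids $v$, give color $c_0(uw)$ to all edges between $V_u$ and $V_w$.

Suppose that a canonical $K[2]$ of color $a$ lies over $K$. The conclusion is immediate if $v\notin V(K)$. Otherwise, this copy uses two vertices $v_i,v_j$ with $i<j$, so $K$ is monochromatic of color $a$ under both $c_i$ and $c_j$.

Assume that $K$ has an edge in $U_i$. Then it shares an edge with a tight graph $J$ that contains $e$ and has at most $ih$ vertices. The graph $J\cup K$ has at most $jh$ vertices, so it is sparse, and hence tight by Lemma \ref{lem:tight}(a). It follows that $K\subseteq U_j$. But then $c_j$ agrees with $c^*$ on all edges of $K$ at $v$, so $K$ is not monochromatic under $c_j$, a contradiction. Therefore $K$ has no edge in $U_i$. In particular, $e\notin E(K)$, and $c_i$ agrees with $c_0$ on $K$.
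\end{proof}

\begin{rem}
If $H$ is itself tight, as is the case for cycles and cliques, then Theorem \ref{thm:cycle} already follows by applying Lemma \ref{lem:recolor} to a minimal Ramsey subgraph of the graph from Lemma \ref{lem:local}. For general $H$ this argument fails, since a recolored edge can complete a monochromatic copy of $H$ whose dense parts lie elsewhere.
\end{rem}

\section{Proof of Theorem \ref{thm:cycle}}\label{sec:cycle}
Call the maximal tight subgraphs of $H$ its \emph{pieces}. Single edges are tight, so by Lemma \ref{lem:tight}(a), each edge of $H$ lies in exactly one piece. Some piece is nontrivial, because a subgraph attaining the maximum in the definition of $\theta$ is tight. By maximality,
\begin{equation}\label{eq:slack}
\sigma(H')>0\qquad\text{whenever $H'$ is a union of two or more distinct pieces.}
\end{equation}
An ordering of $V(H)$ turns every piece into an ordered graph.

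\begin{Def}
An ordered graph $\Gamma$ is \emph{rich} if for every $r$-coloring of $\Gamma$, there are a color $a$ and an ordering of $V(H)$ such that every piece has an ordered copy in $\Gamma$ of color $a$.
\end{Def}

The copies in this definition need not fit together in any way. The following lemma converts a rich graph into a Ramsey graph for $H$. The orderings are there to ensure that the pieces can be attached to one another consistently.

\begin{lem}\label{lem:glue}
Let $\Gamma$ be a rich ordered graph on more than $h$ vertices. Then there is an ordered graph $G$ with $G\rarrow H$ which is an edge-disjoint union of ordered copies of $\Gamma$, such that every tight subgraph of $G$ on at most $h$ vertices lies in one of these copies.
\end{lem}
\begin{proof}
Identify $V(\Gamma)$ with $[m]$. A \emph{type} $\tau$ consists of a color $a$, an ordering of $V(H)$, and an increasing embedding $\phi_K\colon K\to\Gamma$ for each piece $K$. Let $R$ be the number of types. Since $\Gamma$ is rich and $r\geq2$, we have $R\geq2$.

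For each type $\tau$, we define an ordered $m$-uniform hypergraph $F_\tau$. Begin with $V(H)$, ordered as in $\tau$. For each piece $K$, add $m-v(K)$ new vertices, and let $E_K$ consist of these vertices together with $V(K)$. Place the new vertices in the order so that each $x\in V(K)$ is the $\phi_K(x)$-th smallest element of $E_K$. This is possible because $\phi_K$ is increasing, and the choices for different pieces do not interfere with each other. The edges of $F_\tau$ are the sets $E_K$. Let $F$ be the disjoint union of all the $F_\tau$, placed one after another.

Put $\alpha_0=m-2+1/\theta$ and $\alpha=\alpha_0+\varepsilon$, where $0<\varepsilon<1$ is small, so that $\alpha<m$. We now verify \eqref{eq:density}. Consider $k$ distinct pieces $K_1,\dots,K_k$ with union $H'$. They are tight and edge-disjoint, so $\sum_i v(K_i)=2k+(e(H')-k)/\theta$. The number of vertices covered by the corresponding edges of $F_\tau$ is therefore
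\[
v(H')+\sum_{i=1}^k(m-v(K_i))=m+\alpha_0(k-1)+\sigma(H').
\]
By \eqref{eq:slack}, we can choose $\varepsilon$ so that this exceeds $m+\alpha(k-1)$ whenever $k\geq2$. This handles each $F_\tau$ separately. If $F'\subseteq F$ has edges in exactly $j\geq2$ of the $F_\tau$, then
\[
v(F')\geq jm+\alpha(e(F')-j)>m+\alpha(e(F')-1),
\]
because $\alpha<m$. So \eqref{eq:density} holds for $F$.

Let $\mathcal G$ be the random hypergraph from Lemma \ref{lem:random}, and note that $qn^m=n^{2-1/\theta-\varepsilon}$. We will remove two kinds of configurations from $\mathcal G$. The first is a pair of edges with at least two common vertices. The expected number of these is $O(q^2n^{2m-2})=o(qn^m)$.

The second consists of a tight graph $K$ on at most $h$ vertices of $[n]$, a decomposition of $K$ into $k\geq2$ edge-disjoint subgraphs $J_1,\dots,J_k$ that each have an edge, and distinct edges $E_1,\dots,E_k$ of $\mathcal G$ with $V(J_i)\subseteq E_i$. Since $\sigma(J_i)\geq0$, we have
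\[
qn^{m-v(J_i)}=n^{2-1/\theta-\varepsilon-v(J_i)}\leq n^{-e(J_i)/\theta-\varepsilon}.
\]
Since $\sigma(K)=0$, we have $v(K)=2-1/\theta+e(K)/\theta$. Thus, for each of the finitely many isomorphism types of $(K,J_1,\dots,J_k)$, the expected number of such configurations is at most
\[
n^{v(K)}\prod_{i=1}^k qn^{m-v(J_i)}\leq n^{2-1/\theta-k\varepsilon}\leq qn^m\cdot n^{-\varepsilon}.
\]

By Markov's inequality, for large $n$ we may fix an outcome of $\mathcal G$ that satisfies the conclusion of Lemma \ref{lem:random} and has at most $\delta q\binom nm$ configurations of the two kinds. Delete one edge of $\mathcal G$ from each configuration to obtain $\mathcal G'$. For each edge $E$ of $\mathcal G'$, let $\Gamma_E$ be the ordered copy of $\Gamma$ with vertex set $E$, and let $G$ be the union of these graphs. They are edge-disjoint because no configuration of the first kind survives. Because none of the second kind survives, every tight subgraph of $G$ on at most $h$ vertices has all of its edges in a single $\Gamma_E$. Tight graphs have no isolated vertices, so such a subgraph lies in $\Gamma_E$.

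Finally, fix an $r$-coloring of $G$. As $\Gamma$ is rich, we can assign to each edge $E$ of $\mathcal G'$ a type whose embeddings $\phi_K$, viewed as maps into $\Gamma_E$, all have images of the color specified by that type. By Lemma \ref{lem:random}, there is an ordered copy of $F$ in $\mathcal G'$ whose edges all receive the same type $\tau$. Let $a$ be the color of $\tau$, and let $\psi$ be the resulting increasing embedding of $F_\tau$. For each piece $K$ and each $x\in V(K)$, the vertex $\psi(x)$ is the $\phi_K(x)$-th smallest element of $\psi(E_K)$. So for each edge $xy$ of $K$, the pair $\psi(x)\psi(y)$ is an edge of $\Gamma_{\psi(E_K)}$ of color $a$. The pieces cover $E(H)$, and hence $\psi$ restricts to a monochromatic embedding of $H$ in $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
We may assume that $H$ has no isolated vertices, since these can be accommodated by adding isolated vertices to $G$. Let $G_0$ be the graph from Lemma \ref{lem:local} with $g=2sh$, and order its vertices arbitrarily. Any monochromatic copy of $H$ in $G_0$ induces an ordering of $V(H)$, so $G_0$ is rich. Let $\Gamma$ be an edge-minimal rich spanning subgraph of $G_0$. An edgeless graph is not rich, so we can choose an edge $e$ of $\Gamma$.

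By minimality, $\Gamma-e$ has an $r$-coloring $c_0$ such that for every color $a$ and every ordering of $V(H)$, some piece has no ordered copy of color $a$. We may take this piece to be nontrivial, since if a single edge has no copy of color $a$, then no piece does.

Apply Lemma \ref{lem:recolor} to obtain an $r$-coloring of $\Gamma[s]$, and apply Lemma \ref{lem:glue} to obtain an ordered graph $G$ with $G\rarrow H$. The copies of $\Gamma$ that make up $G$ are edge-disjoint, so we can color $G[s]$ by using our coloring of $\Gamma[s]$ on the blowup of each of them.

Suppose that this coloring has a canonical $H[2]$ of color $a$, lying over the image of an embedding $\psi\colon H\to G$. Order $V(H)$ so that $\psi$ is increasing. For this ordering, let $K$ be a nontrivial piece that has no ordered copy of color $a$ under $c_0$. The graph $\psi(K)$ is tight, so it lies in one of the copies of $\Gamma$ that make up $G$. It thus corresponds to an ordered copy of $K$ in $\Gamma$ over which there is a canonical $K[2]$ of color $a$. By Lemma \ref{lem:recolor}, this copy lies in $\Gamma-e$ and has color $a$ under $c_0$, contradicting the choice of $K$.
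\end{proof}

\section{Proof of Theorem \ref{thm:forest}}\label{sec:forest}
As in \cite{GH}, we repeatedly shrink the parts of $G[n]$ and show that each part is shrunk a bounded number of times. The difference is that we track degrees instead of complete bipartite graphs, so that each step costs only a factor of $2r$. The number of steps is controlled by the skew version of Bollob\'as's two families theorem.

\begin{lem}[Frankl \cite{Frankl}]\label{lem:skew}
Let $P_1,\dots,P_\ell,B_1,\dots,B_\ell$ be sets of size at most $h$. If $P_k\cap B_k=\varnothing$ for all $k$, and $P_k\cap B_{k'}\neq\varnothing$ for all $k<k'$, then $\ell\leq\binom{2h}h$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:forest}]
Let $h=v(H)$. Choose a root in each component of $H$, and let $H_i$ be the subtree consisting of a vertex $i$ and all of its descendants. Set
\[
\beta=(2r)^{-rh4^h},\qquad p=(2r)^{-h},\qquad n=\frac{2t}{\beta p}\left(\frac2p\right)^t,
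\]
and note that $n\leq r^{C(r+t)}$ for some $C=C(H)$. Fix an $r$-coloring of $G[n]$.

For nonempty sets $X,Y$ of vertices of $G[n]$, say that $X$ is \emph{$a$-dense to} $Y$ if every vertex of $X$ has at least $|Y|/(2r)$ neighbors in $Y$ in color $a$. An \emph{$(i,a)$-branch} consists of an embedding $\phi\colon H_i\to G$ and sets $U_j\subseteq V_{\phi(j)}$ of size at least $\beta n$, for $j\in V(H_i)$, such that $U_j$ is $a$-dense to $U_{j'}$ whenever $j'$ is a child of $j$. We call $U_i$ its \emph{top} and $\phi(V(H_i))$ its \emph{support}. For $B\subseteq V(G)$, say that $X$ \emph{reaches} $(i,a,B)$ if $X$ is $a$-dense to the top of an $(i,a)$-branch whose support is disjoint from $B$. This property passes to nonempty subsets of $X$, with the same branch as a witness.

Start with $W_u=V_u$ for each $u\in V(G)$, and repeat the following step for as long as possible. If there are a vertex $u$, a triple $(i,a,B)$ with $|B|\leq h$, and a set $W'\subseteq W_u$ with $|W'|\geq|W_u|/(2r)$, such that $W'$ reaches $(i,a,B)$ but $W_u$ does not, then replace $W_u$ by $W'$.

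Fix $u$, $i$, and $a$. Let $B_1,\dots,B_\ell$ be the sets used in the successive steps with these parameters, and let $P_1,\dots,P_\ell$ be the supports of the corresponding witnesses. Then $P_k\cap B_k=\varnothing$. Moreover, $P_k\cap B_{k'}\neq\varnothing$ for $k<k'$, since otherwise $W_u$ would already have reached $(i,a,B_{k'})$. By Lemma \ref{lem:skew}, we have $\ell\leq4^h$. So each $W_u$ is shrunk at most $rh4^h$ times, and the process ends with $|W_u|\geq\beta n$ for all $u$.

Now give each edge $uv$ of $G$ a most frequent color between $W_u$ and $W_v$. Since $G\rarrow H$, there is an embedding $\psi\colon H\to G$ whose image is monochromatic, say of color $a$. We claim the following for every $i\in V(H)$.
\begin{quote}
If $B\subseteq V(G)$ is disjoint from $\psi(V(H_i))$ and $|B|\leq h-v(H_i)$, then there is an $(i,a)$-branch with top $W_{\psi(i)}$ whose support is disjoint from $B$.
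\end{quote}
We use induction on $v(H_i)$. Let $u=\psi(i)$, and let $j_1,\dots,j_d$ be the children of $i$, where possibly $d=0$. We choose a branch for each child in turn. Suppose that the supports $Q_1,\dots,Q_{k-1}$ have been chosen, and put
\[
B'=B\cup\{u\}\cup\bigcup_{l<k}Q_l\cup\bigcup_{l>k}\psi(V(H_{j_l})).
\]
We will choose $Q_k$ to be disjoint from $B'$. As the earlier supports were chosen in the same way, $B'$ is disjoint from $\psi(V(H_{j_k}))$. Also, $|B'|\leq h-v(H_{j_k})$. By induction, there is a $(j_k,a)$-branch with top $W_{\psi(j_k)}$ whose support is disjoint from $B'$.

Color $a$ has density at least $1/r$ between $W_u$ and $W_{\psi(j_k)}$, so some $W'\subseteq W_u$ with $|W'|\geq|W_u|/(2r)$ is $a$-dense to $W_{\psi(j_k)}$. This set reaches $(j_k,a,B')$. Since the process has ended, $W_u$ itself reaches $(j_k,a,B')$, and we take a witness for this as the $k$th branch, with support $Q_k$. The $d$ branches obtained in this way have pairwise disjoint supports that avoid $B\cup\{u\}$, and $W_u$ is $a$-dense to each of their tops. In particular, each top lies in a part adjacent to $V_u$. Together with $W_u$, they form the required $(i,a)$-branch, proving the claim.

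Apply the claim to the roots of $H$ one at a time, where $B$ consists of the supports already chosen and the $\psi$-images of the components still to come. This gives an embedding $\phi\colon H\to G$ and sets $U_i\subseteq V_{\phi(i)}$ of size at least $\beta n$, such that $U_i$ is $a$-dense to $U_j$ whenever $j$ is a child of $i$.

It remains to find $H[t]$ in these sets, which we do by the usual K\H ov\'ari--S\'os--Tur\'an count. Let $X\subseteq U_i$ with $|X|\geq2t/p$. For each child $j$ of $i$, choose $y_j\in U_j$ uniformly and independently, and let $D$ be the number of vertices of $X$ joined in color $a$ to every $y_j$. Then $\mathbb E D\geq p|X|\geq2t$, so by convexity,
\[
\mathbb E\binom Dt\geq\binom{p|X|}t\geq\left(\frac p2\right)^t\binom{|X|}t.
\]
Hence some $t$ vertices of $X$ have at least $(p/2)^t|U_j|\geq2t/p$ common neighbors of color $a$ in $U_j$, simultaneously for all children $j$ of $i$. We select these $t$ vertices and repeat the argument at each child, with the common neighborhood in place of $X$. Starting with $X=U_i$ at each root $i$, this produces a canonical copy of $H[t]$ of color $a$.
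\end{proof}

Corollary \ref{cor:dichotomy} now follows. Theorem \ref{thm:forest} shows that (i) implies (ii), which clearly implies (iii). Since a canonical $H[t]$ with $t\geq2$ contains a canonical $H[2]$, Theorem \ref{thm:cycle} shows that (iii) implies (i).

\section{Concluding remarks}
Corollary \ref{cor:dichotomy} determines when the factor $a$ in Theorem \ref{thm:flw} must depend on $G$, but it does not determine how large this factor is. The hosts in Theorem \ref{thm:cycle} are enormous, because Lemma \ref{lem:glue} uses Ramsey's theorem for hypergraphs of uniformity $v(\Gamma)$. For the triangle, much smaller hosts suffice.

\begin{prop}\label{prop:linear}
For every $s\geq2$, there is a graph $G$ on $O(s)$ vertices such that $G\rarrow[2]K_3$ and $\B(G\rarrow[2]K_3;2)>s$.
\end{prop}
\begin{proof}
We take the two colors to be the residues modulo $2$, and call a coloring \emph{good} if it has no monochromatic triangle. We use the signal senders of Burr, Erd\H os, and Lov\'asz \cite{BEL}. These are two graphs $S^+$ and $S^-$, each with a good coloring and with two distinguished edges at distance at least $3$. The distinguished edges have equal colors in every good coloring of $S^+$, and different colors in every good coloring of $S^-$.

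Form a fan by joining a vertex $v$ to every vertex of a path $x_0x_1\dots x_s$, and add a separate edge $f$. Prescribe color $0$ for $vx_0$, color $s-1$ for $vx_s$, and color $i-1$ for $x_{i-1}x_i$. Link each of these $s+2$ edges to $f$ by a new sender, identifying its distinguished edges with the two edges being linked. We use $S^+$ if the prescribed color is $0$ and $S^-$ otherwise. The resulting graph $G$ has $O(s)$ vertices, and each of its triangles lies in the fan or in a single sender.

In a good coloring of $G$, we may assume that $f$ has color $0$, so that all the prescriptions hold. By induction, $vx_i$ then has color $i$ for every $i$, which is a contradiction when $i=s$. Hence $G\rarrow[2]K_3$.

Now give $f$ color $0$, follow the prescriptions, and fix a compatible good coloring of each sender. For $k\in[s]$, complete this to a coloring $c_k$ of $G$ by giving $vx_i$ color $i$ if $i<k$, and color $i-1$ if $i\geq k$. The only monochromatic triangle under $c_k$ is $vx_{k-1}x_k$. These colorings differ only at $v$, so we may use $c_k$ at the $k$th copy of $v$, as in Lemma \ref{lem:recolor}. This colors $G[s]$ with no monochromatic canonical $K_3[2]$.
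\end{proof}

For fixed $t$, the growth cannot be faster than polynomial. Indeed, if $v(G)=m$, then averaging over the transversals of $G[n]$ gives a copy of $H$ in $G$ and a color such that at least a $1/(rm^{v(H)})$ fraction of the copies of $H$ lying over it have that color. Erd\H os's theorem on complete partite hypergraphs \cite{Erdos} then gives $\B(G\rarrow H;t)\leq m^{O(1)}$, with an exponent depending on $H$, $r$, and $t$. In particular, the maximum of $\B(G\rarrow[2]K_3;2)$ over hosts on $m$ vertices is $m^{\Theta(1)}$.

When $t$ grows, the gap is much wider. The proof of Theorem \ref{thm:flw} in \cite{FLW} gives $a=2^{O(m^2)}$, whereas Proposition \ref{prop:linear} only forces $a=\Omega(m)$. We have not been able to close this gap, but we expect that a polynomial suffices.

\begin{conj}
For every graph $H$ and every $r\geq2$, there are constants $b$ and $C$ such that $\B(G\rarrow H;t)\leq v(G)^C\,b^t$ for all $t$ and all $G$ with $G\rarrow H$.
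\end{conj}

\end{document}
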